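\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\qq}{\ $\Box$}
\newcommand{\pt}[1]{\par\medskip\noindent{\scshape #1}\ }
\newenvironment{st}[1]{\par\medskip\noindent{\bfseries #1}\ \itshape}{\par}

\title{Mori conic bundles over a singular base\\ via a fixed point formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prokhorov obtained a rough classification of three-dimensional Mori conic
bundles from the general elephant conjecture. We give a short proof of this
classification which does not assume the conjecture. Its main step is a
Lefschetz formula on the central fiber. In particular, we get a short proof
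of the theorem of Mori and Prokhorov that the base has only Du Val
singularities of type $A$.
\end{abstract}

\section*{Introduction.}

Fibrations into rational curves over a surface are one of the outcomes of the
minimal model program for threefolds. This note deals with their structure
near the fiber over a singular point of the surface.

\pt{(0.1) Definition.}
A {\it Mori conic bundle} is a proper morphism $f:(X,C)\to(S,o)$ from the germ
of a complex analytic threefold with terminal singularities along a compact
reduced curve to a normal surface germ, such that $f^{-1}(o)_{\rm red}=C$,
$f_*\OO_X=\OO_S$ and $-K_X$ is $f$-ample.

\medskip
Two conjectures have guided the subject.

\begin{st}{(0.2) Conjecture I (Reid's general elephant).}
The singularities of a general divisor in $|-K_X|$ are Du Val.
\end{st}

\begin{st}{(0.3) Conjecture II (Iskovskikh).}
If $(S,o)$ is singular, then it is a Du Val point of type $A$.
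\end{st}

\medskip
The main theorem of \cite{Pr}, numbered (4.2) there, says that under
Conjecture~I every Mori conic bundle belongs to one of four classes, all of
which satisfy Conjecture~II. Its proof runs through Catanese's list of
involutions of Du Val points. It also needs a study of Mori conic bundles of
index two, which draws on \cite{Mo88} and \cite{KoM}. Later Mori and Prokhorov
classified all germs over a singular base \cite[(1.2)]{MP1},
\cite[(1.3)]{MP2}. This settled Conjecture~II and made the theorem of
\cite{Pr} unconditional. Their proof adapts Mori's case-by-case local analysis
when $C$ is irreducible. When $C$ is reducible it uses the minimal model
program and the classification of extremal neighborhoods.

We prove the theorem of \cite{Pr}, without Conjecture~I, as Theorem~(4.1). So
the statement is known and the contribution is the proof. (The equations found
in \cite{MP1}, \cite{MP2} for the cases (4.1.2) and (4.1.3) are not part of
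this theorem and are not reproved.) We write $f$ as the quotient of a Mori
conic bundle $X'\to(\CC^2,0)$ by a finite group $G$ and apply the Lefschetz
formula to an element $g\ne1$ acting on the central fiber. A terminal point
has two opposite weights, and so its contribution has a positive real part
which is easy to compute. We find in Section~3 that
\begin{quote}
\it the indices of $X'$ at the fixed points of $g$ add up to at most $2$, and
if they add up to $2$, then $g\in SL_2(\CC)$.
\end{quote}
Two short cases then remain; they are treated in Section~4. Section~1 contains
the preliminaries and Section~2 the normal forms. The only classification
result on singularities that we use is the list (1.1) of weights of terminal
points, which the earlier proofs use as well. No member of $|-K_X|$, no
birational modification and no classification of extremal neighborhoods
enters the argument.

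The base change (1.4), the proof that $G$ is cyclic and the coordinates in
Section~2 follow \cite{Pr}. Lemma~(1.5) is a form of \cite[(4.4)]{MP1}. Its
corollary is also known: see \cite[(1.15), (6.2)]{Mo88} and
\cite[(4.4.2), \S9]{MP1}. Lemma~(3.2) is a one-dimensional case of the
Lefschetz formula of Baum, Fulton and Quart \cite{BFQ}. All of these are
proved below. The closest precedent for Section~3 known to us is \cite{MP3},
where orbifold Riemann--Roch contributions are summed to bound the
multiplicities of fibers of del Pezzo fibrations. The formula of \cite{BFQ} is
applied to quotient singularities of the base of a Lagrangian fibration in
\cite{MX}.

\section{Preliminary results}

We work with complex spaces and shrink representatives of germs freely. The
group of $m$-th roots of unity is denoted by $\mu_m$. Recall that terminal
threefold singularities are isolated and Cohen--Macaulay. We quote three
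standard theorems.

\begin{st}{(1.1) Theorem \cite{Mo85}, \cite{Re}.}
Let $(X,P)$ be a terminal threefold point of index $m>1$. Then
$(X,P)=(X^\sharp,0)/\mu_m$, where the canonical cover $X^\sharp$ is a
hypersurface $\{\phi=0\}\subset\CC^4$, the action is free on $X^\sharp-\{0\}$,
and $\eta\in\mu_m$ sends $(x_1,x_2,x_3,x_4;\phi)$ to

{\rm(i)} $(\eta x_1,\eta^{-1}x_2,\eta^bx_3,x_4;\phi)$ (main series), or

{\rm(ii)} $(\eta x_1,\eta^{-1}x_2,\eta^bx_3,\eta^2x_4;\eta^2\phi)$, with $m=4$
(exceptional series).

\noindent Here $b$ is prime to $m$. A nonsingular $X^\sharp$ is included in
{\rm(i)} as $\phi=x_4$.
\end{st}

\medskip
The action is not free on the $x_4$-axis, so $\phi(0,0,0,x_4)$ has finite
order $k$, called the {\it axial multiplicity}. Thus $x_1,x_2,x_3$ is a
regular sequence in $\OO^\sharp:=\OO_{X^\sharp,0}$ with quotient
$\CC\{x_4\}/(x_4^k)$. If $k=1$, then $X^\sharp$ is nonsingular with
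coordinates $x_1,x_2,x_3$. In case (ii), $k$ is odd. The link of $X^\sharp$ is
simply connected \cite[5.2]{Mi}, so the local fundamental group of $(X,P)$ is
$\mu_m$.

\begin{st}{(1.2) Theorem (Kawamata--Viehweg, \cite[1-2-5]{KMM}, \cite{Na}).}
Let $f:X\to S$ be a projective morphism, where $X$ has terminal singularities.
If $D$ is a $\QQ$-Cartier Weil divisor and $D-K_X$ is $f$-ample, then
$R^if_*\OO_X(D)=0$ for $i>0$.
\end{st}

\begin{st}{(1.3) Theorem (\cite{Cu}, see also \cite[(2.4.2)]{MP1}).}
Let $f$ be a Mori conic bundle with $X$ Gorenstein and $S$ nonsingular. Then
$f_*\OO_X(-K_X)$ is free of rank $3$ and embeds $X$ in $\PP^2\times S$ as a
family of conics.
\end{st}

\pt{(1.4) Construction.}
Let $f:(X,C)\to(S,o)$ be a Mori conic bundle. A nonsingular surface germ
transversal to $C$ at a general point is finite over $(S,o)$. Hence $(S,o)$ is
a quotient singularity \cite[5.20, 4.18]{KM}. Write $S=S'/G$, where
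$S'=(\CC^2_{u,v},0)$ and the finite group $G\subset GL_2(\CC)$ acts freely
outside $0$. Let $X'$ be the normalization of $X\times_SS'$, with projections
$$
h:X'\to X=X'/G,\qquad f':X'\to S'.
$$
The map $h$ is \'etale over $X-C$ and so, by purity, over all nonsingular
points of $X$. Therefore $K_{X'}=h^*K_X$, the singularities of $X'$ are
terminal, and $f'$ is a Mori conic bundle. Put
$$
Z:=\{u=v=0\}\subset X'\ \text{(the scheme fiber)},\qquad C':=Z_{\rm red},
\qquad\omega:=\OO_{X'}(K_{X'}).
$$

\pt{(1.4.1)}
Only finitely many points $Q\in X'$ have a stabilizer $G_Q\ne1$, and they lie
on $C'$. For such a point apply (1.1) to $P=h(Q)$. A punctured neighborhood of
$Q$ is a connected \'etale $G_Q$-cover of a punctured neighborhood of $P$.
Hence
$$
(X',Q)=(X^\sharp,0)/\mu_r,\qquad G_Q=\mu_m/\mu_r,
$$
where $r=r_Q$ is the index of $(X',Q)$. In particular $G_Q$ is cyclic. An
element $g\in G_Q$ has $r$ lifts $\eta\in\mu_m$. They are the $r$-th roots of
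a number $\zeta_Q(g)$, and $\zeta_Q$ is a faithful character of $G_Q$.

\pt{(1.4.2)}
The fibers of $f'$ are curves, so $R^2f'_*$ vanishes on coherent sheaves. By
(1.2), every coherent quotient of $\OO_{X'}$ or of $\OO_{X'}(-K_{X'})$
supported on $C'$ has $H^1=0$. In particular $H^1(\OO_{C'})=0$. So the
components $C_i$ of $C'$ are nonsingular rational curves, and the incidence
graph of the components and the singular points of $C'$ is a tree.

Since $X'$ is Cohen--Macaulay, $u,v$ is a regular sequence and $f'$ is flat.
The general fiber is $\PP^1$, so $\chi(\OO_Z)=1$. Thus
$$
H^0(\OO_Z)=\CC,\qquad H^1(\OO_Z)=0.
$$
Note also that $X'$ is nonsingular at every nonsingular point of $Z$.

\medskip
Let $L_i$ be the line bundle $(\omega\otimes\OO_{C_i})/\text{torsion}$ on
$C_i$. If $t>0$ and $tK_{X'}$ is Cartier, there is a nonzero map
$L_i^{\otimes t}\to\OO_{C_i}(tK_{X'})$. Hence $\deg L_i<0$.

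\begin{st}{(1.5) Lemma.}
Let $B=C_1\cup\dots\cup C_l$ be a reduced union of components of $C'$. Unless
$Z=B$ as schemes, the map $\omega\to L_1\oplus\dots\oplus L_l$ is surjective
and $\deg L_1=\dots=\deg L_l=-1$.
\end{st}

\pt{Proof.}
Let $M$ be the image of this map. It is a quotient of $\omega\otimes\OO_Z$,
which is the dualizing sheaf $\omega_Z$ of the Cohen--Macaulay curve $Z$.
Suppose $H^1(M)\ne0$. By duality there is a nonzero map $M\to\omega_Z$. Since
$\mathcal{E}nd(\omega_Z)=\OO_Z$ and $H^0(\OO_Z)=\CC$, the composition
$\omega_Z\twoheadrightarrow M\to\omega_Z$ is a nonzero scalar. So
$\omega_Z\simeq M$ is killed by the ideal of $B$, and $Z=B$.

Now suppose $H^1(M)=0$. As $H^0(\bigoplus L_i)=0$, the finite length sheaf
$(\bigoplus L_i)/M$ has no sections and is therefore zero. Then $H^1(L_i)=0$,
that is, $\deg L_i=-1$.\qq

\begin{st}{(1.5.1) Corollary.}
{\rm(i)} If two components of $C'$ meet at a Gorenstein point of $X'$, then
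$C'$ has no other components.

{\rm(ii)} Each component of $C'$ contains at most two non-Gorenstein points of
$X'$.
\end{st}

\pt{Proof.}
(i) At such a point $\omega$ has one generator, so it does not map onto
$L_1\oplus L_2$.

(ii) If $Z=C_i$, then $X'$ is nonsingular. Otherwise $\deg L_i=-1$. The line
bundle $L_i^-:=(\OO_{X'}(-K_{X'})\otimes\OO_{C_i})/\text{torsion}$ has degree
$\ge-1$ by (1.4.2). The pairing $\omega\otimes\OO_{X'}(-K_{X'})\to\OO_{X'}$ is
surjective exactly where $\omega$ is invertible. It thus induces a nonzero map
$L_i\otimes L_i^-\to\OO_{C_i}$ vanishing at all non-Gorenstein points on
$C_i$. Since $\deg L_i\otimes L_i^-\ge-2$, this map has at most two zeros.\qq

\section{Two families of quotients.}

The following germs are Examples (2.1) and (2.2) of \cite{Pr}. Put
$\varepsilon=\exp(2\pi i/n)$. In both examples $f$ is the map
$X'/\ZZ_n\to\CC^2/\ZZ_n$, and the base has type $A_{n-1}$.

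\pt{(2.1) Example.}
$X'=\PP^1\times\CC^2$, and a generator of $\ZZ_n$ acts by
$$
(x_0:x_1;u,v)\mapsto(x_0:\varepsilon x_1;\varepsilon^au,\varepsilon^{-a}v),
\qquad \gcd(a,n)=1.
$$

\pt{(2.2) Example.}
Here $n=2q+1$,
$$
X'=\{x_0^2+vx_1^2+\psi(u,v)x_1x_2+ux_2^2=0\}\subset\PP^2\times\CC^2,
$$
where $\psi$ is invariant and $\psi(0,0)=0$, and a generator acts by
$$
(x_0:x_1:x_2;u,v)\mapsto
(x_0:\varepsilon^{-q}x_1:\varepsilon^qx_2;\varepsilon u,\varepsilon^{-1}v).
$$
The threefold $X'$ is nonsingular along $C'$. Indeed, $\psi$ has no linear
terms, so on $C'$ the derivatives of the equation in $u$ and $v$ are $x_2^2$
and $x_1^2$.

\begin{st}{(2.3) Lemma.}
In the notation of {\rm(1.4)}, suppose that $G\subset SL_2(\CC)$ is cyclic of
order $n\ge3$, that $C'$ is irreducible, and that $X'$ is Gorenstein and is
nonsingular at the two fixed points of $G$. Then $f$ is isomorphic to
{\rm(2.1)} or {\rm(2.2)}.
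\end{st}

\pt{Proof.}
By (1.3), a semi-invariant basis $x_0,x_1,x_2$ of $f'_*\OO_{X'}(-K_{X'})$
embeds $X'$ in $\PP^2\times S'$ as the zero locus of a semi-invariant
quadratic form. The conic $Z$ is nonsingular or a double line, and $G$ acts
faithfully on $C'$.

Let $Z$ be nonsingular and let $H(u,v)$ be the matrix of the form. The
substitution $x\mapsto(H(0,0)^{-1}H(u,v))^{-1/2}x$, defined by the binomial
series, commutes with $G$ and turns $H(u,v)$ into $H(0,0)$. So
$X'\simeq Z\times S'$ equivariantly, and we have (2.1).

Let $Z$ be a double line, which we may take to be $x_0^2=0$. Dividing by an
invariant unit and completing the square, we obtain the equation
$$
x_0^2+\varphi_1x_1^2+\psi x_1x_2+\varphi_2x_2^2=0,
$$
where $\varphi_1,\psi,\varphi_2$ are semi-invariant functions of $u,v$
vanishing at $0$. Normalize the weights of $x_0,x_1,x_2$ modulo $n$ to be
$0,w_1,w_2$. Then $w_1-w_2$ is prime to $n$ and $\varphi_j$ has weight
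$-2w_j$. As $n\ge3$, the weights of $\varphi_1$ and $\varphi_2$ differ. Both
functions have nonzero linear parts, because $X'$ is nonsingular at the fixed
points $(0:1:0)$ and $(0:0:1)$. So we can take $u=\varphi_2$, $v=\varphi_1$ as
coordinates. For a suitable generator of $G\subset SL_2(\CC)$ their weights
are $1$ and $-1$. Then $-2w_2\equiv1$ and $2w_1\equiv1$. Hence $n=2q+1$,
$w_2\equiv q$, $w_1\equiv-q$, and $\psi$ is invariant. This is (2.2).\qq

\section{Fixed points.}

We keep the notation of (1.4) and fix $g\in G$, $g\ne1$. All sums over $Q$ are
taken over the fixed points of $g$.

\pt{(3.1) Local traces.}
Let $Q$ be a fixed point and $R=\OO_{X',Q}$. The ideal of the fixed locus is
generated by eigenfunctions $y_1,\dots,y_s\in R$ of $g^*$ with eigenvalues
$\lambda_j\ne1$. It has finite colength, since $Q$ is an isolated fixed point.

Let $M$ be a finitely generated $R$-module and $\gamma:M\to M$ a $\CC$-linear
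map, not necessarily invertible, with $\gamma(az)=g^*(a)\gamma(z)$ for
$a\in R$, $z\in M$. Then $\gamma$ acts on the Koszul complex
$M\otimes\bigwedge^\bullet\CC^s$ of $y_1,\dots,y_s$, the action on $\CC^s$
being ${\rm diag}(\lambda_j)$. The homology $H_p(y;M)$ is finite-dimensional,
and we put
$$
\tau_Q(M,\gamma):=
\frac{\sum_p(-1)^p\tr\bigl(\gamma\,|\,H_p(y;M)\bigr)}{\prod_j(1-\lambda_j)}.
$$
This number has the following properties.
\begin{itemize}
\item[(a)] It is additive in short exact sequences, and linear in $\gamma$.
\item[(b)] If $\dim_\CC M<\infty$, then $\tau_Q(M,\gamma)=\tr(\gamma\,|\,M)$.
\item[(c)] If $M$ is a direct sum of submodules and $\gamma$ maps each summand
into a different one, then $\tau_Q(M,\gamma)=0$.
\item[(d)] If $x:M\to M$ is $R$-linear and injective, and
$\gamma x=\lambda x\gamma$ with $\lambda\in\CC$, then
$\tau_Q(M/xM,\gamma)=(1-\lambda)\,\tau_Q(M,\gamma)$.
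\end{itemize}
Indeed, additivity follows from the long exact homology sequence, while
linearity and (c) are clear. For (b), compute the alternating trace on the
complex itself. Finally (d) follows from (a), because
$(xM,\gamma)\simeq(M,\lambda\gamma)$.

\begin{st}{(3.2) Lemma (cf.\ \cite{BFQ}).}
For every $\langle g\rangle$-equivariant coherent sheaf $\FF$ on $X'$ with
support in $C'$,
$$
\tr(g\,|\,H^0(\FF))-\tr(g\,|\,H^1(\FF))=\sum_Q\tau_Q(\FF_Q,g).
$$
\end{st}

\pt{Proof.}
Both sides are additive in $\FF$, and by (b) they agree on sheaves of finite
length. Filtering by powers of the ideal of $C'$, we may assume that $\FF$ is
an $\OO_{C'}$-module. Put $E_i=(\FF\otimes\OO_{C_i})/\text{torsion}$. The map
$\FF\to\bigoplus E_i$ has kernel and cokernel of finite length, so we may take
$\FF=\bigoplus E_i$. The sum of the $E_i$ with $gC_i\ne C_i$ contributes $0$
to the left side and, by (c), to the right side.

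There remains a vector bundle $E$ on an invariant component $C_i\simeq\PP^1$.
Let $Q\in C_i$ be a fixed point. For $l\gg0$ the bundle $E(lQ)$ is generated
by global eigensections. Choose among them a basis $e_j$ at the generic point.
Both $E$ and $\bigoplus\OO_{C_i}e_j$ have finite colength in $E(lQ)$. So it is
enough to treat $\OO_{C_i}$, and by linearity we may give it the natural
action. By (d), applied to local coordinates at the two fixed points, the
formula becomes
$$
1=\frac1{1-\lambda}+\frac1{1-\lambda^{-1}},
$$
which is true.\qq

\pt{(3.3) Definition.}
Let $Q$ be a fixed point of $g$ and $\eta\in\mu_m$ a lift of $g$, as in
(1.4.1). Denote by $\kappa_Q$ the trace of $\eta$ on
$\OO^\sharp/(x_1,x_2,x_3)=\CC\{x_4\}/(x_4^k)$. Thus $\kappa_Q=k$, except for
$\eta=\pm i$ in the exceptional series, where $\kappa_Q=1-1+\dots+1=1$. In the
exceptional series $g$ has either one lift or the two lifts $\pm i$. Hence
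$\kappa_Q$ is a positive integer which is independent of the lift and is the
same for all generators of $\langle g\rangle$.

\begin{st}{(3.4) Proposition.}
We have $\sum_Q\kappa_Qr_Q\le2$, with equality if and only if
$g\in SL_2(\CC)$.
\end{st}

\pt{Proof.}
Choose $u,v$ with $g^*u=\alpha u$, $g^*v=\beta v$. Apply (3.2) to $\OO_Z$. By
(1.4.2) the left side is $1$. Using (d) for the regular sequence $u,v$, we get
\begin{equation}
\frac1{(1-\alpha)(1-\beta)}=\sum_Q\tau_Q(\OO_{X',Q},g).\tag{3.4.1}
\end{equation}

Let us compute the term at $Q$. Write $R=\OO_{X',Q}$, $r=r_Q$ and
$\zeta=\zeta_Q(g)$. The ring $\OO^\sharp$ is a finite $R$-module and
$R=(\OO^\sharp)^{\mu_r}$. The average of the $r$ lifts of $g$ acts as $g$ on
$R$ and as $0$ on $\OO^\sharp/R$. So by (a), and by (d) for the regular
sequence $x_1,x_2,x_3$,
$$
\tau_Q(R,g)=\frac1r\sum_{\eta^r=\zeta}\tau_Q(\OO^\sharp,\eta)
=\frac1r\sum_{\eta^r=\zeta}\frac{\kappa_Q}{|1-\eta|^2\,(1-\eta^b)}.
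$$
If $|z|=1$ and $z\ne1$, then $\re\frac1{1-z}=\frac12$ and
$|1-z|^{-2}=-z/(1-z)^2$. Applying $\zeta\,d/d\zeta$ to the identity
$\sum_{\eta^r=\zeta}(1-\eta)^{-1}=r(1-\zeta)^{-1}$, we therefore find
$\sum_{\eta^r=\zeta}|1-\eta|^{-2}=r^2|1-\zeta|^{-2}$. So twice the real part
of (3.4.1) reads
\begin{equation}
\begin{split}
\sum_Q\frac{\kappa_Qr_Q}{|1-\zeta_Q(g)|^2}
&=2\re\frac1{(1-\alpha)(1-\beta)}\\
&=\frac1{|1-\alpha|^2}+\frac1{|1-\beta|^2}
-\left|\frac1{1-\alpha}-\frac1{1-\bar\beta}\right|^2.
\end{split}\tag{3.4.2}
\end{equation}

Let $d$ be the order of $g$. Add up (3.4.2) over all generators $g^j$ of
$\langle g\rangle$. Each of $\alpha^j$, $\beta^j$, $\zeta_Q(g^j)$ runs once
through the primitive $d$-th roots of unity. If $c>0$ is the sum of
$|1-z|^{-2}$ over these roots, we obtain
$$
c\,\Bigl(2-\sum_Q\kappa_Qr_Q\Bigr)
=\sum_{j\in(\ZZ/d\ZZ)^*}
\left|\frac1{1-\alpha^j}-\frac1{1-\bar\beta^j}\right|^2.
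$$
The right side is nonnegative, and it vanishes exactly when
$\alpha\beta=1$.\qq

\section{The classification.}

\begin{st}{(4.1) Theorem.}
Every Mori conic bundle $f:(X,C)\to(S,o)$ is of one of the following types.

\smallskip\noindent
{\upshape\bfseries(4.1.1)} The base $(S,o)$ is nonsingular.

\smallskip\noindent
{\upshape\bfseries(4.1.2)} The base is a Du Val point of type $A_1$.

\smallskip\noindent
{\upshape\bfseries(4.1.3)} The base is a Du Val point of type $A_3$, the curve
$C$ is irreducible, and $X$ has exactly one singular point, which is a cyclic
quotient singularity of index $8$.

\smallskip\noindent
{\upshape\bfseries(4.1.4)} The germ $f$ is isomorphic to {\rm(2.1)} or
{\rm(2.2)} with $n\ge3$. Thus it is the $\ZZ_n$-quotient of a nonsingular
conic bundle with irreducible central curve, the action on the base
$(\CC^2,0)$ is free outside $0$, and $(S,o)$ has type $A_{n-1}$.
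\end{st}

\pt{(4.2) Proof.}
Apply (1.4) and put $n=|G|$. The only possible involution in $G$ is $-1$. So
$n=1$ and $n=2$ give (4.1.1) and (4.1.2). From now on $n\ge3$.

The group $G$ acts on the bipartite tree of (1.4.2) and preserves both kinds
of vertices, so it fixes a vertex. If this vertex is a point of $C'$, then $G$
is cyclic by (1.4.1). If it is a component, then $G$ embeds in $PGL_2(\CC)$. A
finite noncyclic subgroup of $PGL_2(\CC)$ has more than one involution, so $G$
is again cyclic.

By (3.4) an element $g\ne1$ has at most two fixed points. It has two on each
component which it preserves, and two components share at most one point.
Therefore {\it an element $g\ne1$ preserves at most one component of $C'$.}
We distinguish two cases.

\pt{(4.3) Case I.}
\underline{Some element $\ne1$ preserves a component $C_0$.}
This component is unique and $G$ is abelian, so $C_0$ is $G$-invariant. The
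cyclic group $G$ acts faithfully on $C_0$. It fixes two points $Q_1,Q_2$, and
all its other orbits on $C_0$ have length $n$. By (3.4), for every $g\ne1$ we
have $g\in SL_2(\CC)$ and $\kappa_{Q_j}=r_{Q_j}=1$. Take $g$ of prime order.
Its unique lift at $Q_j$ is not $\pm i$, so $k=\kappa_{Q_j}=1$. Thus $X'$ is
nonsingular at $Q_1$ and $Q_2$.

A non-Gorenstein point on $C_0$ would now have an orbit of $n\ge3$ such
points, contrary to (1.5.1)(ii). So $X'$ is Gorenstein along $C_0$. If another
component $C_1$ met $C_0$, then $C'=C_0\cup C_1$ by (1.5.1)(i), and $G$ would
preserve two components. Hence $C'=C_0$, and Lemma~(2.3) gives (4.1.4).

\pt{(4.4) Case II.}
\underline{$G$ permutes the components of $C'$ freely.}
Then $G$ fixes a point $Q\in C'$. Let $B=C_1\cup\dots\cup C_n$ be the orbit of
a component through $Q$. These curves all contain $Q$ and meet nowhere else.
Since $n\ge3$, we have $r_Q\ge2$ by (1.5.1)(i). Now (3.4), applied to a
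generator, shows that
$$
r_Q=2,\qquad\kappa_Q=1,\qquad G\subset SL_2(\CC).
$$
The point $P=h(Q)$ has index $2n\ge6$, so it lies in the main series and
$k=1$. That is, $(X,P)=\CC^3/\mu_{2n}$ with weights $(1,-1,b)$, and
$(X',Q)=\CC^3/\{\pm1\}$. At $Q$ the sheaf $\omega$ is generated by the three
semi-invariant forms
$$
x_j\,dx_1\wedge dx_2\wedge dx_3,\qquad j=1,2,3.
$$

We claim that $Z=B$. Otherwise, by (1.5), these forms span the fiber of
$L_1\oplus\dots\oplus L_n$ at $Q$. This fiber is the regular representation of
$G$. So $n=3$ and the three forms have distinct characters. But for $n=3$ we
have $b\equiv\pm1\pmod6$, and two of the characters coincide. This proves the
claim.

It follows that $C=B/G$ is irreducible. Away from $Q$ the fiber $Z$ is
nonsingular and $G$ acts freely. So $Q$ is the only singular point of $X'$,
and $P$ is the only singular point of $X$. In particular $2K_{X'}$ is Cartier,
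and by flatness
$$
4=(-2K_{X'}\cdot Z)=n\,(-2K_{X'}\cdot C_1).
$$
Hence $n=4$, the index of $P$ is $8$, and $(S,o)$ has type $A_3$. This is
(4.1.3), and the theorem is proved.\qq

\begin{st}{(4.5) Corollary \cite[(1.2.7)]{MP1}.}
Conjecture~II holds.\qq
\end{st}

\end{document}
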